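# The word problem in mapping class groups by flips and erasable vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamidi-Tehrani proved that the word problem in braid groups and mapping class groups is solvable in quadratic time, with explicit dependence on the number of strands or the genus. We give one short proof for closed surfaces, punctured surfaces and braids. Apart from textbook facts, it uses a count of arcs in an annulus and a bigon argument. For closed surfaces it also improves his factor $g^2$ to $g$.

## 1. Introduction

### The theorem

Let $S$ be a closed oriented surface of genus $g$ with $p$ distinguished points, the punctures. Let $S^\circ$ be the complement of the punctures. Put $N=g$ if $p=0$ and $N=g+p-1$ otherwise, and assume $N\ge1$. Build $S$ from a polygon with boundary word $X_1\cdots X_N$, where

$$X_i=A_iB_iA_i^{-1}B_i^{-1}\quad(i\le g),\qquad X_i=A_iA_i^{-1}\quad(i>g).$$

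For $i>g$, the middle corner of the block $X_i$ is a puncture. All other corners become one point $o$, which is the remaining puncture if $p>0$.

The chord joining the midpoints of the sides $A_i^{\pm1}$ gives a closed curve $a_i$. Define $b_i$ likewise for $i\le g$, and put $b_i=a_i$ for $i>g$. For $i<N$, let $c_i$ be the band sum of $b_i$ and $a_{i+1}$ along an arc in the polygon. The *generators* are:

- the Dehn twists about the curves $a_i,b_i,c_i$ with $i\le g$;
- for $g<i<N$, the half twist about $c_i$ exchanging the punctures of $X_i$ and $X_{i+1}$.

Call these curves the *generator curves*. Up to conjugation by twists inside the handles, the generators are the usual twists and half twists. They generate the group $G$ of orientation-preserving mapping classes that fix $o$ when it is a puncture; see [FM] and [LP, Proposition 2.10]. For $p\le1$ they are exactly the generators (1.2) of [HT], and for $g=0$ they are the half twists $H_i$ of [HT].

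**Theorem.** *There is a Turing machine that, given $g$, $p$ and a nonempty word $w$ in the generators and their inverses, decides whether $w=1$ in $G$ in*

$$O(N|w|^2+N|w|\log N)$$

*steps. The same holds, with $N=n$, for the braid group on $n$ strands in the Artin generators.*

This contains the main results of Hamidi-Tehrani [HT]: Theorem 2.5 for one puncture, Theorem 3.5 for braids, and Theorem 5.4 for closed surfaces. His bound in the closed case is $O(g^2|w|^2+g^2|w|\log g)$. His Theorem 3.7, on several punctures, does not specify its generators. We obtain its bound with half twists allowed, as they are in his Theorem 3.4.

The proof in Sections 2–4 uses a machine with several tapes, as is usual. The appendix of [HT] formally defines machines with one tape, so Section 5 shows that one tape suffices.

### Earlier work

For braids, the bound $O(n|w|^2\log n)$ is in [E]. Birman, Ko and Lee [BKL] obtained $O(n|w|^2)$ on a random access machine. For a fixed surface, quadratic algorithms are due to Mosher [M], D. Thurston [T] and Dynnikov [Dy2], among others. The fastest known algorithm is that of Bell and Schleimer [BS]. It takes time $O(|w|\log^3|w|)$, with a constant polynomial in $|\chi(S^\circ)|$, and uses accelerated train-track splitting.

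The simplest proofs I know follow a curve through the word in coordinates.

- **With punctures,** one uses normal coordinates and flips of an ideal triangulation. This underlies Dynnikov's algorithm for braids [Dy1, Dh] and Bell's program *flipper*. It is very short, but a closed surface has no ideal triangulation.
- **For closed surfaces,** one uses Dehn's intersection and twist coordinates [De], which give a quadratic algorithm (see [BS, §1]). This needs Dehn's classification of multicurves. It also needs the formulas for changing the pants decomposition in a one-holed torus and a four-holed sphere, derived by Penner [P]; see also [T].

Hamidi-Tehrani instead puts an artificial puncture on the closed surface. Pulling a curve tight across that point can take exponentially many moves. His §§4–5 avoid this through a theory of reduced train tracks and a case analysis for each generator.

### What is new

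We make the flip argument work on every surface. Artificial vertices are placed on disjoint curves, called belts, and the moving multicurve is kept in minimal position with the belts. Each generator disturbs at most one belt. We erase the vertex on that belt, apply the generator by flips, and restore the vertex. Erasing amounts to adding two integers, and restoring amounts to writing $t=t+0$.

The saving comes from not requiring canonical coordinates. Lemmas 1–3 below replace Dehn's classification and Penner's formulas, or §§4–5 of [HT]. The action of an individual generator never has to be worked out. I claim no simplification of Dynnikov's argument for braids alone; the point is to get the whole theorem from flips.

The twist parameter in an annulus is Dehn's. Gültepe and Parlier [GP] combine flips with adding and removing curves, for the purposes of coarse geometry. The improvement from $g^2$ to $g$ is a by-product, and could also be extracted from Penner's formulas.

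## 2. Standard facts

A simple closed curve in $S^\circ$ is *essential* if it bounds no disc with at most one puncture. A *multicurve* is a finite disjoint union of essential curves, with parallel copies allowed. A *bigon* between two curves is an embedded disc in $S^\circ$ bounded by one arc of each.

A *triangulation* has a finite vertex set $V$ containing the punctures. Loops and self-folded triangles are allowed. A multicurve in $S-V$ is *normal* if it crosses each triangle in arcs joining distinct sides.

**F1. Normal coordinates** [FG, §3.2]. Every multicurve in $S-V$ is isotopic in $S-V$ to a normal one. A normal multicurve meets each edge $e$ in the least number $x(e)$ of points possible in its isotopy class in $S-V$. In particular, it forms no vertex-free bigon with an edge. The *coordinates* $x(e)$ determine this isotopy class.

**F2. Flips.** A flip replaces the diagonal $e$ of a quadrilateral, with sides $a,b,c,d$ in cyclic order, by the other diagonal $e'$. Then

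$$x(e)+x(e')=\max\{x(a)+x(c),\ x(b)+x(d)\}.$$

Indeed, an arc cutting off a corner contributes 1 to each of the three sums. The remaining arcs are disjoint, so they all join the same pair of opposite sides, and each crosses both diagonals.

**F3. Connectivity** [Ha]. Fix a nonempty finite vertex set on a compact connected surface, meeting every boundary component. Any two triangulations with this vertex set are related, up to isotopy, by flips of interior edges.

**F4. Bigon criterion** [FM, §1.2]. Two transverse essential curves have the least number of intersections possible under isotopy in $S^\circ$ if and only if they form no bigon. Two disjoint isotopic essential curves bound an annulus in $S^\circ$.

**F5. The centre** [FM, §3.4]. Exclude the cases $g=0,\ p\le3$ and $g=1,\ p\le1$. A nontrivial mapping class that commutes with all Dehn twists is a hyperelliptic involution, and $(g,p)$ is $(0,4)$, $(1,2)$ or $(2,0)$. In the first two cases it fixes no puncture. In the last it acts as $-1$ on homology.

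## 3. Erasing and restoring a vertex

### Arcs in an annulus

Let $Z=(\mathbb R/\mathbb Z)\times[0,1]$, with vertices $(0,0)$ and $(0,1)$, bottom loop $u$ and top loop $v$. For $k=0,1$, let $e_k$ be the image of the straight segment from $(0,0)$ to $(k,1)$. These edges cut $Z$ into two triangles.

The *pattern* $(r,r',m,t)$ consists of $r$ small half-circles around $(0,0)$, of $r'$ small half-circles around $(0,1)$, and of the following:

- if $m>0$, the $m$ parallel segments from $\big(\frac{j+1/2}{m},0\big)$ to $\big(\frac{j+t+1/2}{m},1\big)$, where $t\in\mathbb Z$ and $j$ runs modulo $m$;
- if $m=0$, a family of $t\ge0$ horizontal circles.

**Lemma 1.** *Suppose $Z$ is part of a triangulation. Up to isotopy in $S-V$, a normal multicurve meets $Z$ in a pattern, and*

$$x(u)=m+2r,\qquad x(v)=m+2r',\qquad x(e_k)=r+r'+|t-km|.\tag{1}$$

*The pattern can be computed from these four coordinates by a bounded number of additions, subtractions, halvings and comparisons.*

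*Proof.* By F1, an arc in $Z$ with both ends on one boundary circle goes around the vertex of that circle. The other components are parallel arcs from $u$ to $v$, or else core circles. So we have a pattern.

Patterns are normal, so their crossings give the coordinates. In the universal cover of $Z$, segment $j\in\mathbb Z$ crosses $e_k$ exactly when $j+\frac12$ and $j+\frac12+t-km$ have opposite signs. This happens for $|t-km|$ values of $j$, and (1) follows. The case $m=0$ is immediate.

By (1), both

$$x(u)+x(v)-x(e_0)-x(e_1)\qquad\text{and}\qquad|x(e_0)-x(e_1)|$$

are at most $m$. The first equals $m$ if $0\le t\le m$, and the second equals $m$ otherwise. So $m$ is their maximum. Then (1) gives $r$, $r'$ and $|t|$. When $m>0$, we have $t\le0$ exactly if $x(e_1)-x(e_0)=m$. ∎

### Belts

Fix disjoint, pairwise non-isotopic essential curves, called *belts*, and a point on each. To *mark* a belt is to declare its point a vertex. From now on, $V$ consists of the punctures and the points of the marked belts.

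A multicurve in $S-V$ is *taut* if it meets each marked belt in the least number of points possible under isotopy **in $S^\circ$**. By F4, this means that it forms no bigon with a marked belt. If the marked belts are edges of a triangulation, then normalising a taut multicurve keeps it taut, by F1.

Let $s$ be an unmarked belt. Let $\mathcal U$ be a triangulation that has the marked belts among its edges and contains an annulus $Z$ as above. Suppose that $s$ is the circle at height $\frac12$ in $Z$, and that its point is $P=(0,\frac12)$. We call $Z$ a *collar* of $s$. Its two vertices may be the same point of $S$.

Form $\mathcal U^+$ from $\mathcal U$ by marking $s$ and triangulating each half of $Z$ in the way that $Z$ was triangulated.

**Lemma 2.** *Each of the following operations turns a taut normal multicurve $\gamma$ into a taut normal multicurve isotopic to $\gamma$ in $S^\circ$. Nothing changes outside $Z$.*

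**Erase** *(from $\mathcal U^+$ to $\mathcal U$). The patterns in the lower and upper halves have the form $(r,0,m,t_1)$ and $(0,r',m,t_2)$. Replace them by $(r,r',m,t_1+t_2)$.*

**Restore** *(from $\mathcal U$ to $\mathcal U^+$). Replace the pattern $(r,r',m,t)$ by $(r,0,m,t)$ in the lower half and $(0,r',m,0)$ in the upper half.*

*Proof.* Suppose $s$ is marked and $\gamma$ is taut. A half-circle around $P$ would form a bigon with $s$, so there is none. Hence the two patterns have the stated form, with $m=x(s)$. Stacking two such patterns and straightening the segments adds their twists.

Thus both operations are isotopies in the interior of $Z$. Their results are normal, and they do not change the intersections with any other marked belt.

It remains to show that the restored multicurve $\gamma'$ forms no bigon with $s$. Suppose $D$ is one. We use the following observation twice: *an arc that crosses $D$ and misses $s$ has both ends on the $\gamma'$-side of $D$, so it forms a bigon with $\gamma'$ inside $D$.*

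Any other marked belt misses $s$, is not contained in a disc of $S^\circ$, and forms no bigon with $\gamma'$. By the observation, it misses $D$. So $D$ contains no vertex of $\mathcal U$.

Each arc of $\gamma'\cap Z$ meets $s$ at most once. Hence the $\gamma'$-side of $D$ leaves $Z$, crossing $u$ or $v$. That edge misses $s$ and has its ends outside $D$. By the observation, it forms a bigon with $\gamma'$ that contains no vertex of $\mathcal U$. But $\gamma'$ has the same intersections with $u$ and $v$ as $\gamma$, and these are minimal by F1. This is a contradiction. ∎

Taut multicurves that are isotopic in $S^\circ$ can have different coordinates. We only need to compare them in the following case.

**Lemma 3.** *Fix a triangulation with vertex set $V$. Let $\Gamma$ be a multicurve that misses the marked belts and has no component isotopic to one of them. A taut multicurve $\gamma$ is isotopic to $\Gamma$ in $S^\circ$ if and only if they have the same coordinates.*

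*Proof.* Equal coordinates give an isotopy by F1.

Conversely, suppose $\gamma$ and $\Gamma$ are isotopic in $S^\circ$. Being taut, $\gamma$ misses the marked belts. By F4, each component of $\gamma$ can be moved to the corresponding component of $\Gamma$ by pushing it across bigons and finally across an annulus. The boundary of each such region misses the marked belts. No region contains a marked belt, since these are essential and not isotopic to components of $\Gamma$. So the regions miss the marked belts, and corresponding components are isotopic in $S-V$. Coordinates add over components. ∎

## 4. Proof of the theorem

If $g=0$ and $p\le3$, then $G$ is finite. If $g=1$ and $p\le1$, then $G=SL_2(\mathbb Z)$, and multiplying out the matrices takes $O(|w|^2)$ steps. Exclude these cases.

### Step 1. Choose the belts

For $1\le i<N$, the diagonal of the polygon that cuts off $X_1\cdots X_i$ is a loop at $o$. Push these loops off $o$, each towards $X_1\cdots X_i$, to get disjoint curves $s_i$. In the usual picture with handles and punctures in a row, $s_i$ is the waist between the $i$th and the next. Take the $s_i$ as belts, with three adjustments at the ends:

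- if $g=0$, omit $s_1$, which surrounds a single puncture;
- if $g>0$, add $s_0=b_1$;
- if $p=0$, add $s_g=a_g$.

The belts cut $S$ into a row of *pieces*. A middle piece is a two-holed torus or a once-punctured annulus. An end piece is a pair of pants, a twice-punctured disc or a once-punctured one-holed torus. When all belts are marked, every piece contains at least two distinct vertices.

The *window* $W_i$ is the component containing $s_i$ when $S$ is cut along all the other belts. It consists of one or two pieces. Windows whose indices differ by at least 2 have disjoint interiors.

Assign each generator curve to a belt:

- assign $c_i$ to $s_i$, except that $c_1$ goes to $s_2$ if $g=0$;
- assign $a_i$ and $b_i$ to $s_{i-1}$, except that $a_g$ and $b_g$ go to $s_g$ if $p=0$.

Each belt receives at most three curves. Moreover:

> (∗) A generator curve is disjoint from, and not isotopic to, every belt other than its own.

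Indeed, $a_i$ and $b_i$ involve only the block $X_i$. The curve $c_i$ involves only $X_i$ and $X_{i+1}$, and it misses $b_i$ and $a_{i+1}$. The only generator curves isotopic to belts are $b_1=s_0$ when $g>0$, $a_g=s_g$ when $p=0$, and $c_1\simeq s_2$ when $g=0$.

So each generator is supported in the interior of the window of its belt.

### Step 2. Apply one letter

Mark all belts. Triangulate the pieces, using the same rule for pieces of the same kind, to get a triangulation $\mathcal T$.

On each side of $s_i$, join its vertex to another vertex of the adjacent piece by an arc, choosing the two arcs with disjoint interiors. Thicken the union of $s_i$ and these arcs to a collar. Extend its edges to a triangulation $\mathcal U_i$ in which $s_i$ is unmarked and which agrees with $\mathcal T$ outside $W_i$.

Suppose we have the $\mathcal T$-coordinates of a taut multicurve $\gamma$. Let $h$ be a generator assigned to $s_i$, or the inverse of one.

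1. Flip inside $W_i$ from $\mathcal T$ to $\mathcal U_i^+$, and erase the vertex on $s_i$.
2. Flip inside $W_i$ from $\mathcal U_i$ to $h^{-1}\mathcal U_i$. The coordinate of a multicurve on $h^{-1}(e)$ is the coordinate of its $h$-image on $e$, so relabelling the edges applies $h$.
3. Restore the vertex on $s_i$, and flip back to $\mathcal T$.

The flip sequences exist by F3, and F2 and Lemma 1 compute the coordinates. Operation 2 preserves tautness, because $h$ fixes every belt that is marked at that time. Operations 1 and 3 preserve tautness by Lemma 2. So we obtain the $\mathcal T$-coordinates of a taut multicurve isotopic to $h(\gamma)$ in $S^\circ$.

The construction is the same at every handle and at every puncture, apart from the ends of the row. Hence the triangulated windows, with their generator curves, have only finitely many homeomorphism types as $g$ and $p$ vary. The type of $W_i$ is found by comparing $i$ with $0$, $g$ and $N$, up to bounded offsets.

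Choose the collars and flip sequences once for each type. Each operation is then one of finitely many fixed programs. Such a program performs $O(1)$ additions, subtractions, halvings and comparisons on the $O(1)$ coordinates of one window.

### Step 3. Test for the identity

Let $I$ be the set of even belt indices, or the set of odd ones. For each $i\in I$, choose a generator curve assigned to $s_i$ and take $i+1$ parallel copies of it. Call the union $\Gamma$. Six such multicurves suffice to include every generator curve. Since the multiplicities are distinct, $w$ fixes the isotopy class of $\Gamma$ if and only if it fixes that of each chosen curve.

Start with the belts in $I$ unmarked and all others marked. Use $\mathcal U_i$ in $W_i$ for $i\in I$, and $\mathcal T$ elsewhere. By (∗), $\Gamma$ is taut and satisfies the hypothesis of Lemma 3. Its coordinates in $W_i$ are $i+1$ times a vector from a fixed finite list, and its other coordinates are zero.

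Apply operation 3 for every $i\in I$. Then apply the letters of $w$ as in Step 2. Finally apply operation 1 for every $i\in I$. By Lemma 3, $w$ fixes $\Gamma$ if and only if the final coordinates equal the initial ones.

If one of the six tests fails, then $w\ne1$. If all succeed, then $w$ fixes every generator curve, so it commutes with every generator. It therefore commutes with all Dehn twists. Since $w$ fixes $o$ when $p>0$, F5 gives $w=1$ unless $(g,p)=(2,0)$. In that case we also check, with a finite automaton, that $w$ acts trivially on $H_1(S;\mathbb Z/3)$.

The braid group on $n\ge2$ strands maps onto $G$ for $(g,p)=(0,n+1)$, sending the Artin generators to our half twists. The kernel is generated by the full twist [FM, §9.2], whose exponent sum is $n(n-1)\neq0$. So a braid word is trivial if and only if its exponent sum is zero and its image in $G$ is trivial.

### Step 4. Count the steps

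The initial coordinates are $O(N)$. Each letter multiplies the largest coordinate by at most an absolute constant. So does the whole initial round of operation 3, or the whole final round of operation 1, because their windows have disjoint interiors. Hence all numbers have $L=O(|w|+\log N)$ bits.

Store the $O(N)$ coordinates on one tape, piece by piece, in fields of width $L$. The initial round, the final round and the comparison each take one sweep of $O(NL)$ steps. For each letter, reaching its window takes $O(NL)$ steps, and the arithmetic on work tapes takes $O(L)$. The total is

$$O(|w|NL)=O(N|w|^2+N|w|\log N).\qquad∎$$

## 5. Addendum: one tape

This section concerns only the machine model.

**Proposition.** *The algorithm can be run on a one-tape Turing machine in $O(N|w|^2)$ steps.*

*Proof.* Put $\ell=|w|$, and give each letter the index of its belt.

*Reorder the word.* Letters whose indices differ by at least 2 commute. Scan $w$, and whenever the index drops by at least 2, swap the two letters and step back. Each swap removes an inversion, so this takes $O(\ell^2\log^2N)$ steps. Afterwards the index never drops by more than 1.

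*Discard unused windows.* Call a window *active* if its index is within 1 of the index of some letter. There are $K\le\min(N+1,3\ell)$ active windows. The curves assigned to other windows miss the supports of all letters, so we omit them from the tests. Coordinates outside the active windows then stay zero and need not be stored.

Number the active windows $1,\dots,K$ in order, and use these numbers as the multiplicities in Step 3. Now $L=O(\ell)$. Along $w$ the window number never drops by more than 1, so its total variation is at most $K+2\ell=O(\ell)$.

*Transpose the storage.* Write $L$ consecutive rows of length $O(K)$. Row $k$ holds the $k$th binary digit, in two's complement, of each stored coordinate and of $O(1)$ scratch registers. One register holds the current window number. Laying out the blank rows takes $O(LK^2)=O(N\ell^2)$ steps.

Keep a cursor at the current window in every row. One pass over the tape can move all cursors to an adjacent active window. One pass can also perform an arithmetic operation in the current window, with the carry held in the finite control. So the algorithm needs $O(\ell)$ passes, each of $O(N\ell)$ steps.

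The index of an adjacent active window, and hence its type, is found by a scan of $w$ in $O(\ell\log^2N)$ steps. There are $O(\ell)$ such scans. Since $\log^2N=O(N)$, the total is $O(N\ell^2)$. The exponent sum of a braid and the matrix products for the torus also fit within this bound, with the matrix entries kept on parallel tracks. ∎
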